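\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}{\bar p}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Sharp weak convergence rates for stochastic heat equations
with H\"older continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
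\maketitle

\begin{abstract}
It\^o type formulas in Banach spaces yield essentially sharp weak convergence
rates for stochastic heat equations with multiplicative space-time white noise,
provided that the coefficients have several bounded derivatives. We determine
the weak rate when they have none. For systems with bounded $\alpha$-H\"older
coefficients, $\alpha\in(0,1)$, and uniformly elliptic noise, the explicit,
linear-implicit, and exponential Euler finite difference schemes with mesh size
$\delta$ and time step proportional to $\delta^2$ have weak error
$O(\delta^\alpha)$. This bound is attained on the H\"older class. It is the
square of the error $\delta^{\alpha/2}$ with which the coefficients are
approximated. In particular, for such equations Lipschitz continuity already
gives the weak orders $1-\varepsilon$ in space and $1/2-\varepsilon$ in time.
\end{abstract}

\tableofcontents

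\section{Introduction}

Weak errors of numerical approximations of the stochastic heat equation
\begin{equation}\label{eq:spde}
\partial_t u=\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
driven by space-time white noise have been studied in many works; see, e.g.,
\cite{Deb,AL,CJK}. A nonlinear $\sigma$ is particularly hard to treat, because
the associated multiplication operator is not twice differentiable on $L^2$.
Cox et al.~\cite{CJKP} carried the mild It\^o formula of Da Prato et
al.~\cite{DJR} over to UMD Banach spaces, and with this tool Hefter et
al.~\cite{HJK} proved the temporal weak order $1/2-\varepsilon$ for nonlinear
$\sigma$. Br\'ehier \& Debussche~\cite{BD} reached the same order by another
method. This is essentially twice the strong order, which is $1/4$ in time and
$1/2$ in space; see Gy\"ongy~\cite{Gy} and Davie \& Gaines~\cite{DG}.

The strong and the weak theory do not, however, cover the same equations.
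Lipschitz coefficients suffice for the strong rates. The weak error analyses
differentiate the solution with respect to its initial value and ask for at
least three bounded derivatives of $\sigma$; this is still so in the recent
article~\cite{ZZC}. Below Lipschitz continuity, pathwise uniqueness for the
scalar equation holds for H\"older exponents $\alpha\ge3/4$ (see
\cite{MP,LXY}). Han~\cite{Han1,Han2} has recently proved uniqueness in law for
the scalar drift-free equation with non-degenerate $\sigma$ and every
$\alpha>0$. In this range the weak error is the natural measure of accuracy. We
know of no published sharp weak rate for~\eqref{eq:spde} with a general
H\"older, or even Lipschitz, diffusion coefficient.

This article determines that rate. Consider~\eqref{eq:spde} on the torus with
values in $\R^d$. Let $b$ and $\sigma\sigma^*$ be bounded and $\alpha$-H\"older
continuous with $\alpha\in(0,1)$, let $\sigma\sigma^*$ be uniformly elliptic,
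and let $u_0$ be Lipschitz continuous. Let $X$ be the explicit,
linear-implicit, or exponential Euler finite difference approximation with mesh
size $\delta$ and time step $h=r\delta^2$. Theorem~\ref{thm:main} in
Subsection~\ref{sec:upper} shows for every weak solution $u$ that
\begin{equation}\label{eq:intro}
\big|\E[\varphi(u(Kh,\cdot))]-\E[\varphi(X_K)]\big|\le C\delta^{\alpha}.
\end{equation}
The admissible test functions $\varphi$ include $C^3_b(L^2)$ and the Nemytskii
functionals $f\mapsto\int F(f(x))\,dx$ with $F\in C^3_b(\R^d)$.
Theorem~\ref{thm:lower} in Subsection~\ref{sec:lower} shows that $\delta^\alpha$
is the exact worst-case order on the H\"older class. Corollary~\ref{cor:lip}
recovers the essentially optimal weak orders for Lipschitz coefficients. We do
not treat degenerate or unbounded coefficients, other boundary conditions, or
time steps which are not proportional to $\delta^2$.

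The scheme approximates the coefficients with an error of size
$\delta^{\alpha/2}$. This is therefore the rate which corresponds to the
classical results of Mikulevi\v{c}ius \& Platen~\cite{MiPl} and Konakov \&
Menozzi~\cite{KM} for ordinary stochastic differential equations with H\"older
coefficients (see Holland~\cite{Hol} for an improvement when only the drift is
irregular). The point of~\eqref{eq:intro} is that the true order is twice as
large.

For the proof we interpolate between the coefficients of the schemes on two
consecutive grids. The derivative of the expectation along this interpolation
is a sum of terms $\E\langle\Gamma,g\rangle$ over space-time cells. Here
$\Gamma$ consists of two derivatives of a discrete Kolmogorov function and $g$
is the difference of the two coefficients. Proposition~\ref{prop:bound} bounds
$\Gamma$, which gives the order $\alpha/2$. To prove it we split off a Gaussian
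noise concentrated around one cell and reproduce a perturbation of this cell on
both grids by a single control (Lemma~\ref{lem:control}).
Proposition~\ref{prop:mart} shows that $\Gamma$ is close to a martingale, and
Proposition~\ref{prop:cancel} shows that conditional expectations of $g$ decay
with the time lag. These two facts produce the second factor
$\delta^{\alpha/2}$.

Several ingredients have well-known ancestors. Lemma~\ref{lem:ito} is a discrete
counterpart of the mild It\^o formula of~\cite{DJR,CJKP}. Deriving smoothing
from null controllability and the Cameron--Martin theorem is classical for
linear equations~\cite{DZ}. An independent additive noise is also split off
in~\cite{Han1}. Freezing the coefficients is the idea behind the parametrix
method (see \cite{BP,KM}), and Lemma~\ref{lem:besov} is in the spirit of L\^e's
stochastic sewing lemma~\cite{Le}. No uniqueness theorem for~\eqref{eq:spde}
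with H\"older coefficients is used.

\subsection{Notation}\label{sec:notation}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean norms and
scalar products of vectors, matrices, and pairs of these, and $S:S'$ for the
scalar product of two matrices. The $L^p$-norm of a random variable is
$\|\cdot\|_p$. If a filtration $(\F_n)$ is given, then $\E_n$ is the conditional
expectation given $\F_n$. Let $\T=\R/\Z$, let $|x|$ be the distance of $x\in\T$
from $0$, and let $p_t$ and $P_t$ be the kernel and the semigroup generated by
$\partial_x^2$ on $\T$. For a real-valued function $\psi$ on
$L^\infty(\T;\R^k)$ with sufficiently many Fr\'echet derivatives, let
$[\psi]_1,[\psi]_2,[\psi]_3\in[0,\infty]$ be the smallest constants such that
\begin{gather*}
|\psi'(f)g_1|\le[\psi]_1\|g_1\|_{L^2},\qquad
|\psi''(f)(g_1,g_2)|\le[\psi]_2\|g_1\|_{L^2}\|g_2\|_{L^2},\\
|\psi'''(f)(g_1,g_2,g_3)|\le[\psi]_3\|g_1\|_{L^2}\|g_2\|_{L^2}\|g_3\|_{L^\infty}
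\end{gather*}
for all $f,g_1,g_2,g_3\in L^\infty(\T;\R^k)$.

\section{Finite difference approximations on two grids}

This section collects three auxiliary results, introduces the schemes, and
establishes the deterministic facts needed later.

\subsection{Preliminary results}

The first lemma follows from the non-uniform local limit theorem in
Petrov~\cite[Chapter~VII, Theorem~16]{Pet}.

\begin{lemma}[Local limit theorem]\label{lem:llt}
Let $R$ be a centered probability distribution on $\Z$ with variance $2r$, with
finite moments of all orders, and with $R(0),R(1)>0$, and let $q>0$. Then
\[
\sup_{j\in\N,\,k\in\Z}\;j\,\big(1+|k|/\sqrt j\big)^{q}\,
\big|R^{*j}(k)-(4\pi rj)^{-1/2}e^{-k^2/(4rj)}\big|<\infty .
\]
\end{lemma}

\begin{lemma}[Gaussian mollification]\label{lem:moll}
Let $\alpha\in(0,1)$, let $c$ be a bounded $\alpha$-H\"older function on $\R^d$,
and for positive semidefinite $S\in\R^{d\times d}$ let
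$c_S(y)=\E[c(y+S^{1/2}\xi)]$, where $\xi$ is standard normal. Let $s>0$,
$M\ge1$, and let $S,S'$ have their eigenvalues in $[s/M,Ms]$. Then, with $C$
depending only on $d$, $\alpha$, $M$, and the H\"older constant of $c$,
\begin{enumerate}[(i)]
\item $|\nabla^jc_S(y)|\le Cs^{(\alpha-j)/2}$ for $1\le j\le4$, and
\item $|\nabla^jc_S(y)-\nabla^jc_{S'}(y')|\le
Cs^{(\alpha-j)/2}\big(s^{-1/2}|y-y'|+s^{-1}|S-S'|\big)$ for $0\le j\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moll}]
Derivatives of the Gaussian density integrate to zero, so we may subtract $c(y)$
from $c$ after differentiating. This gives~(i). The derivative of $c_S$ with
respect to $S$ is $\frac12\nabla^2c_S$. Integrating~(i) along the segment from
$(y,S)$ to $(y',S')$ gives~(ii).
\end{proof}

\begin{lemma}[Fluctuations of approximate martingales]\label{lem:besov}
Let $\beta\in(0,1/2)$, $H>0$, $M\in\N$, let $(\F_n)_{n\in\Z}$ be a filtration,
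and let $\mathcal S$ be a subset of an interval of $M$ consecutive integers. Let
$(\Gamma_n)_{n\in\mathcal S}$ be adapted random vectors with $|\Gamma_n|\le H$
and $|\Gamma_m-\E_m\Gamma_n|\le H((n-m)/M)^\beta$ for all $m<n$ in $\mathcal S$.
Then for all $k\in\N$
\[
\sum_{n\in\mathcal S}\|\Gamma_n-\E_{n-k}\Gamma_n\|_2^2\le C_\beta H^2M(k/M)^{2\beta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:besov}]
We may assume $k<M$. Starting from its left end, divide the interval into blocks
of length $2^jk$, which we call the blocks of generation $j$. Let $j_*$ be the
first $j$ with $2^jk\ge M$. For $n\in\mathcal S$ let $n_j$ be the last element
of $\mathcal S$ in the block of generation $j$ which contains $n$. Then
\[
\Gamma_n=(\Gamma_n-\E_n\Gamma_{n_0})
+\sum_{j<j_*}\E_n\big[\Gamma_{n_j}-\E_{n_j}\Gamma_{n_{j+1}}\big]+\E_n\Gamma_{n_{j_*}} .
\]
We apply $\Id-\E_{n-k}$ to each term and take the norm of
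$\ell^2(\mathcal S;L^2)$. The first term contributes at most
$HM^{1/2}(k/M)^\beta$. Orthogonality of martingale increments gives
$\sum_n\|\E_n\xi-\E_{n-k}\xi\|_2^2\le k\|\xi\|_2^2$ for every $\xi\in L^2$.
Hence the last term contributes at most $Hk^{1/2}\le HM^{1/2}(k/M)^\beta$. The
variable $\Gamma_{n_j}-\E_{n_j}\Gamma_{n_{j+1}}$ is the same for all $n$ in a
block of generation $j$, and it is bounded by $H(2^{j+1}k/M)^\beta$. There are
at most $2M/(2^jk)$ such blocks. The $j$-th term thus contributes at most
$(2M2^{-j})^{1/2}H(2^{j+1}k/M)^\beta$. This is summable in $j$ since $\beta<1/2$.
\end{proof}

\subsection{Setting}\label{sec:setting}

Let $d\in\N$, $\alpha\in(0,1)$, $L\ge1$, $r,T_*>0$, and $\iota\in\{0,1\}$. Let
$\cC$ be the convex set of all pairs $(\beta,Q)$ of a vector $\beta\in\R^d$ with
$|\beta|\le L$ and a symmetric matrix $Q$ with $L^{-1}\Id\le Q\le L\,\Id$. Let
$b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times d}$ be continuous, put
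$a=\sigma\sigma^*$ and $c=(b,a)$, and assume for all $y,y'\in\R^d$ that
\begin{equation}\label{eq:holder}
c(y)\in\cC\qquad\text{and}\qquad|c(y)-c(y')|\le L|y-y'|^\alpha .
\end{equation}
Let $u_0\colon\T\to\R^d$ be $L$-Lipschitz. A \emph{weak solution}
of~\eqref{eq:spde} is a continuous adapted random field $u$, defined on some
filtered probability space with an $\R^d$-valued space-time white noise $W$,
such that for all $t,x$ almost surely
\[
u(t,x)=P_tu_0(x)+\int_0^t\!\!\int_\T p_{t-s}(x-y)\big[b(u(s,y))\,dy\,ds+\sigma(u(s,y))\,W(ds,dy)\big].
\]
Weak solutions exist by the usual compactness argument (cf.~\cite{GG}). A
\emph{test function} is a bounded $\varphi\in C^3(L^\infty(\T;\R^d),\R)$ with
$[\varphi]_1,[\varphi]_2,[\varphi]_3\le L$.

Let $R$ be a symmetric distribution on $\Z$ as in Lemma~\ref{lem:llt}. Let
$N,K\in\N$ and
\[
\delta=1/N,\quad h=r\delta^2,\quad v=h\delta,\quad t_n=nh,\quad T=t_K,\quad\tau_n=T-t_n,
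\]
and assume $T\le T_*$. Functions on the grid $\T_\delta=\delta\Z/\Z$ are
identified with step functions which are constant on the intervals
$[x,x+\delta)$, and $R$ acts on them by $Rf(x)=\sum_kR(k)f(x+k\delta)$. With
independent standard normal vectors $\xi_n(x)\in\R^d$, the scheme $X=X^N$ is
defined by $X_0=u_0|_{\T_\delta}$ and
\begin{equation}\label{eq:scheme}
X_{n+1}=RX_n+R^\iota\big[h\,b(X_n)+(h/\delta)^{1/2}\sigma(X_n)\xi_n\big].
\end{equation}
Let $\Delta f(x)=f(x+\delta)-2f(x)+f(x-\delta)$. The explicit Euler scheme is
the case $R=\Id+r\Delta$, $r<1/2$, $\iota=0$. The linear-implicit and the
exponential Euler scheme are the cases $R=(\Id-r\Delta)^{-1}$ and
$R=e^{r\Delta}$ with $\iota=1$ and arbitrary $r>0$.

The relations $\lesssim$, $\gtrsim$, and $\asymp$ hide positive constants which
depend only on $d,\alpha,L,R,T_*$. Finally, let $q=4/\alpha$ and
\[
\pb_t(x)=t^{-1/2}\big(1+|x|/\sqrt t\big)^{-q}.
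\]
For $h\le t\lesssim1$ we shall use the elementary bounds $p_t\lesssim\pb_t$,
\begin{gather}
\sum_{x\in\T_\delta}\delta\,\pb_t(x)^\beta\lesssim t^{(1-\beta)/2}\quad(\alpha/2\le\beta\le2),
\qquad\pb_t(x+y)\le\pb_t(x)\big(1+|y|/\sqrt t\big)^q,\label{eq:pbar}\\
|p_t(x)-p_{t'}(x')|\lesssim\Big(\frac{|t-t'|+|x-x'|^2}{t}\Big)^{1/2}\pb_t(x)
\quad\text{if }t'\asymp t,\ |x-x'|^2\lesssim t.\label{eq:pdiff}
\end{gather}

\subsection{Discrete heat kernels}\label{sec:kernels}

From here until the end of Subsection~\ref{sec:twogrids} we assume that $N$ is
even and that $K$ is a multiple of $4$. Let $\cZ=\{0,\dots,K-1\}\times\T_\delta$
be the set of cells and let $\Omega=(\R^d)^{\cZ}$. For $\omega\in\Omega$ write
$\omega_m=\omega(m,\cdot)$, and let $\omega^{<n}$ be $\omega$ with all
$\omega_m$, $m\ge n$, replaced by zero. Put
$\Omega_n=\{\omega^{<n}\colon\omega\in\Omega\}$. Let $\hat n=\lfloor n/4\rfloor$,
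let $\hat x$ be the point of $\T_{2\delta}$ with $x\in\{\hat x,\hat x+\delta\}$,
and define the commuting operators
\[
A=R^4,\qquad Bf(x)=\sum_kR(k)f(x+2k\delta),\qquad Jf(x)=\tfrac12\big(f(x)+f(x+\delta)\big).
\]
For $0\le n\le K$ and $x\in\T_\delta$ let
\begin{align*}
Y^1_n(x;\omega)&=\Big[R^nu_0+\delta^{-1}\sum_{m<n}R^{\,n-1-m+\iota}\omega_m\Big](x),\\
Y^2_n(x;\omega)&=\Big[B^{\hat n}u_0+\delta^{-1}\sum_{m<4\hat n}B^{\,\hat n-1-\hat m+\iota}J\omega_m\Big](\hat x).
\end{align*}
These are the schemes with $N$ and with $N/2$ grid points, both written as
affine functions of the same increments $\omega$. We define scalar kernels
$G^\nu$, $\nu\in\{1,2\}$, by
\[
Y^\nu_n(x;\omega)=Y^\nu_n(x;0)+\sum_{z\in\cZ}G^\nu(n,x;z)\,\omega(z),
\]
and we denote the last sum by $G^\nu\omega(n,x)$.

\begin{lemma}[Kernel estimates]\label{lem:kernel}
Assume the setting of Subsection~\ref{sec:setting}, let $\nu\in\{1,2\}$,
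$0\le m<n\le K$, $t=t_n-t_m$, and $x,y\in\T_\delta$. Then
\begin{enumerate}[(i)]
\item $|G^\nu(n,x;m,y)-p_t(x-y)|\lesssim(h/t)^{1/2}\pb_t(x-y)$, and hence
$0\le G^\nu(n,x;m,y)\lesssim\pb_t(x-y)$,
\item $\sum_y\delta\,G^\nu(n,x;m,y)^2\asymp t^{-1/2}$ unless
$G^\nu(n,x;m,\cdot)$ vanishes, which is possible only for $\nu=2$ and $n-m\le3$,
and
\item $|Y^\nu_m(x;0)-P_{t_m}u_0(x)|\lesssim\delta$, also for $m=K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Periodizing Lemma~\ref{lem:llt} gives for $1\le j\lesssim N^2$ that
\begin{equation}\label{eq:RB}
\begin{split}
|\delta^{-1}R^j\one_y(x)-p_{jh}(x-y)|&\lesssim j^{-1/2}\pb_{jh}(x-y),\\
|(2\delta)^{-1}B^j\one_y(x)-p_{4jh}(x-y)|&\lesssim j^{-1/2}\pb_{jh}(x-y)
\quad\text{if }x-y\in\T_{2\delta},
\end{split}
\end{equation}
while $B^j\one_y(x)=0$ if $x-y\notin\T_{2\delta}$. We have
$G^1(n,x;m,y)=\delta^{-1}R^j\one_y(x)$ with $jh=t+O(h)$. If $\hat m<\hat n$,
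then $G^2(n,x;m,y)=(2\delta)^{-1}B^j\one_{\hat y}(\hat x)$ with $4jh=t+O(h)$,
and otherwise $G^2(n,x;m,y)=0$. So (i) follows from~\eqref{eq:RB}
and~\eqref{eq:pdiff}; if $j=0$ or the kernel vanishes, then $t\lesssim h$ and
(i) is obvious. A non-vanishing kernel satisfies
$\sum_y\delta\,G^\nu(n,x;m,y)=1$. By~(i), half of this mass lies in a set of
measure $\lesssim\sqrt t$. The Cauchy--Schwarz inequality and~\eqref{eq:pbar}
now give~(ii).

For (iii) write $R^mu_0(x)-u_0(x)=\sum_kR^{*m}(k)(u_0(x+k\delta)-u_0(x))$.
Replacing $R^{*m}$ by the Gaussian density of Lemma~\ref{lem:llt} costs
$\lesssim\sum_km^{-1}(1+|k|/\sqrt m)^{-q}|k|\delta\lesssim\delta$. Replacing the
sum by the integral then costs at most the total variation of the integrand,
which is $\lesssim\delta$. The same argument applies to $B$. Since
\begin{equation}\label{eq:Pu0}
|P_tu_0(x)-P_{t'}u_0(x')|\lesssim|t-t'|^{1/2}+|x-x'|,
\end{equation}
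this proves~(iii).
\end{proof}

\subsection{Simultaneous controls}

The next result replaces a unit increment in one cell by a spread out family of
later increments which eventually has exactly the same effect on both grids.

\begin{lemma}[A common control for both grids]\label{lem:control}
Assume the setting of Subsection~\ref{sec:setting}, let $(m,x)\in\cZ$,
$m<n\le K$, and $t=t_n-t_m$. Then for all $l\in\N\cup\{0\}$ with $4l\le m$ and
$64l\le n-m$ there exists $\mu^l\colon\cZ\to\R$ such that
\begin{enumerate}[(i)]
\item $G^\nu\mu^l(n',\cdot)=G^\nu\one_{(m-4l,x)}(n',\cdot)$ for all $n'\ge n$ and $\nu\in\{1,2\}$,
\item $\mu^l(j,\cdot)=0$ unless $m\le j<n$ and $t_j-t_m+h\ge t/64$, and
\item $|\mu^l(j,y)|\lesssim vt^{-1}\pb_t(y-x)$ and
$|(\mu^l-\mu^0)(j,y)|\lesssim(lh/t)^{1/2}\,vt^{-1}\pb_t(y-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
If $n-m<64$, then $l=0$ and we take $\mu^0=\one_{(m,x)}$. Otherwise let
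$I=\lfloor(n-m)/4\rfloor-1$, so that $I\ge(n-m)/8\ge l$ and $m+4I+4\le n$. Fix a
smooth $\chi$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$, and
put $\chi_i=\chi(i/I)$. Let
\[
E_j=\sum_{i=0}^{j-1}A^iB^{j-1-i}\one_x\quad(j\ge1),\qquad E_j=0\quad(j\le0).
\]
Then $E_{j+1}-(A+B)E_j+ABE_{j-1}$ equals $\one_x$ for $j=0$ and vanishes
otherwise. Moreover, $E_{j+1}-ABE_{j-1}=(A^j+B^j)\one_x$ for $j\ge1$. Put
$g_i=\chi_iE_{i+l}$ and $f_i=g_{i+1}-(A+B)g_i+ABg_{i-1}$. The two identities
show that $f_i=\one_{\{i=-l\}}\one_x-\mu_i$, where $\mu_i=0$ unless
$I/4\le i\le I$, and for these $i$
\begin{equation}\label{eq:mu}
\mu_i=-(\chi_{i+1}-2\chi_i+\chi_{i-1})E_{i+l+1}-(\chi_i-\chi_{i-1})(A^{i+l}+B^{i+l})\one_x .
\end{equation}
Define $\mu^l(m+4i,\cdot)=\mu_i$, and let $\mu^l$ vanish at all other times.
Then (ii) holds. Since $f_i=(g_{i+1}-Bg_i)-A(g_i-Bg_{i-1})$, we have
\[
\sum_{i\le I}A^{I-i}f_i=g_{I+1}-Bg_I=0 .
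\]
By symmetry also $\sum_{i\le I}B^{I-i}f_i=0$. In view of the definitions of
$Y^1$ and $Y^2$, this proves~(i).

For (iii) abbreviate $\pb=\pb_t(\cdot-x)$. By~\eqref{eq:RB} and~\eqref{eq:pdiff}
we have for $D\in\{A,B\}$ and $j\asymp I$ that
\[
D^j\one_x\lesssim\delta\pb,\qquad|D^{j+l}\one_x-D^j\one_x|\lesssim(l/I)^{1/2}\delta\pb .
\]
These bounds survive an application of $A^i$ or $B^i$ with $i\lesssim I$,
by~\eqref{eq:pbar} and because $R^{*i}$ has $q$-th absolute moment
$\lesssim i^{q/2}$. In each summand of $E_{j+1}$ one of the two exponents is at
least $j/2$. Hence $|E_{j+1}|\lesssim I\delta\pb$. Next, pair the summand
$A^iB^{j-i}\one_x$ of $E_{j+1}$ with the summand $A^iB^{j-i+l}\one_x$ of
$E_{j+l+1}$ if $i<j/2$, and with $A^{i+l}B^{j-i}\one_x$ otherwise. This leaves
$l$ summands unpaired and yields
$|E_{j+l+1}-E_{j+1}|\lesssim(l/I)^{1/2}I\delta\pb$. The first and second
differences of $\chi_i$ are $\lesssim I^{-1}$ and $\lesssim I^{-2}$, and
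$\delta/I\asymp v/t$. So (iii) follows from~\eqref{eq:mu}.
\end{proof}

\section{Mild stochastic calculus with H\"older coefficients}

In this section we study a family of processes which connects the two schemes.

\subsection{Setting}\label{sec:setting2}

Assume the setting of Subsections~\ref{sec:setting} and~\ref{sec:kernels}. A
\emph{profile} is a function $\gamma=(\beta,Q)\colon\T_\delta\to\cC$. Let
$\cN(\gamma)$ be the law of independent normal vectors, indexed by
$x\in\T_\delta$, with means $v\beta(x)$ and covariances $vQ(x)$. Consider an
$\Omega$-valued random variable $\omega$ and a filtration $(\F_n)$ such that
$\omega^{<n}$ is $\F_n$-measurable. We say that $\omega$ \emph{has the profile
$\gamma_n$ at step $n$} if $\gamma_n$ is $\F_n$-measurable and the conditional
law of $\omega_n$ given $\F_n$ is $\cN(\gamma_n)$.

Fix $\theta\in[0,1]$ and define the profiles
\[
c_n(\omega)=c^\theta_n(\omega)=\theta\,c\big(Y^1_n(\cdot;\omega)\big)+(1-\theta)\,c\big(Y^2_n(\cdot;\omega)\big).
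\]
Let $\P^\theta$ be the law on $\Omega$ under which the coordinate process has
the profile $c_n(\omega)$ at every step $n$. Here $\F_n=\sigma(\omega^{<n})$,
and $\F_n$ is trivial for $n\le0$. Under $\P^1$ the process $Y^1$ has the law of
$X^N$. Under $\P^0$ the process $(Y^2_{4j})_j$ has the law of $X^{N/2}$: the
eight increments in a coarse cell are conditionally independent and have the
same coefficients, and their sum divided by $2\delta$ has mean $4hb$ and
covariance $(4h/2\delta)a$.

Let $\psi\in C^2(L^\infty(\T;\R^{2d}),\R)$ be bounded with
$[\psi]_1,[\psi]_2<\infty$, and put
$\Phi(\omega)=\psi(Y^1_K(\cdot;\omega),Y^2_K(\cdot;\omega))$. The Kolmogorov
functions are defined backwards by $U_K=\Phi$ and
\[
V_n(\omega,\gamma)=\E\,U_{n+1}(\omega+\eta)\quad(\omega\in\Omega_{n+1}),\qquad
U_n(\omega)=V_n(\omega,c_n(\omega))\quad(\omega\in\Omega_n),
\]
where $\eta_n$ has the law $\cN(\gamma)$ and $\eta_m=0$ for $m\ne n$. By
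induction,
\begin{equation}\label{eq:forward}
\text{$V_n(\omega,\gamma)$ and $U_n(\omega)$ depend on $\omega$ only through
$\big(Y^\nu_{n'}(\cdot;\omega)\big)_{n'\ge n,\,\nu\in\{1,2\}}$.}
\end{equation}
The function $V_n$ is a non-degenerate Gaussian average of a bounded function,
so it is smooth in $\omega_n$ and $\gamma$. For $\omega\in\Omega_n$ let
\[
\Gamma_n(x;\omega,\gamma)=\big(\Gamma^{(1)}_n,\Gamma^{(2)}_n\big)
=\big(\nabla_\zeta,\tfrac12\nabla_\zeta^2\big)V_n\big(\omega+\zeta\one_{(n,x)},\gamma\big)\Big|_{\zeta=0},
\]
and let $\Lambda_n=\sup_{x,\omega,\gamma}|\Gamma_n(x;\omega,\gamma)|$, which is
finite. Under $\P^\theta$ we write
$\Gamma_n(x)=\Gamma_n(x;\omega^{<n},c_n(\omega))$. No constant below depends on
$\theta$.

\subsection{Discrete mild It\^o formula}

\begin{lemma}[Discrete mild It\^o formula]\label{lem:ito}
Assume the setting of Subsection~\ref{sec:setting2}. Then
\begin{enumerate}[(i)]
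\item for all $\omega\in\Omega_n$ and all profiles $\gamma,\gamma'$
\[
V_n(\omega,\gamma')-V_n(\omega,\gamma)=\int_0^1\sum_xv\,
\big\langle\Gamma_n(x;\omega,\gamma+s(\gamma'-\gamma)),\gamma'(x)-\gamma(x)\big\rangle\,ds,
\]
and
\item if a random $\omega$ has the profile $\gamma_n$ at every step $n\ge m$, then
\[
\E_m\Phi(\omega)=U_m(\omega^{<m})+\sum_{n=m}^{K-1}
\E_m\big[V_n(\omega^{<n},\gamma_n)-V_n(\omega^{<n},c_n(\omega))\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
Item (i) is the heat equation for the Gaussian density. Item (ii) follows by
summing the identities $\E_nU_{n+1}(\omega^{<n+1})=V_n(\omega^{<n},\gamma_n)$.
\end{proof}

We now apply this formula to a process which contains an independent Gaussian
part near a given cell $(m,x)$. For $j\ge m$ let
\[
w(j,y)=\frac1{2L}\Big(1+\frac{|y-x|}{\sqrt{t_j-t_m+h}}\Big)^{-q}.
\]
Let $Z(j,y)$, $j\ge m$, $y\in\T_\delta$, be independent centered normal vectors
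with covariances $vw(j,y)\Id$, and let $Z_j=0$ for $j<m$. For a function
$\mu\colon\cZ\to\R$ which vanishes before time $m$ put
\[
I(\mu)=\sum_{j\ge m,\,y}\frac{\mu(j,y)Z(j,y)}{vw(j,y)},\qquad
\|\mu\|_w^2=\sum_{j\ge m,\,y}\frac{\mu(j,y)^2}{vw(j,y)} .
\]
Thus $I(\mu)$ is centered normal with covariance $\|\mu\|_w^2\Id$.

\begin{lemma}[Local Gaussian splitting]\label{lem:split}
Assume the setting of Subsection~\ref{sec:setting2}, let $(m,x)\in\cZ$,
$\omega\in\Omega_m$, and let $\gamma$ be a profile. Then there exist an
$\Omega$-valued random variable $\tilde\omega$ and bounded random functions
$D_j$ on $\Omega$, $m<j<K$, jointly independent of $Z$, with the following
properties. Here $s=t_j-t_m$, $\zeta\in\R^d$, and $z^l=(m-4l,x)$ with
$0\le4l\le m$.
\begin{enumerate}[(i)]
\item For all $f\in\Omega_{m+1}$ we have
$V_m(\omega+f,\gamma)=\E\Phi(\tilde\omega+Z+f)+\sum_{m<j<K}\E D_j(Z+f)$.
\item We have $\|D_j(Z+\zeta\one_{z^l})\|_2\lesssim
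\Lambda_jh\big(s^{1/2+\alpha/4}+|\zeta|^\alpha(s+4lh)^{(1-\alpha)/2}\big)$.
\item If $64l\le j-m$ and $\mu^l_j$ is the control of Lemma~\ref{lem:control}
for $n=j$, then
\[
\E D_j(Z+\zeta\one_{z^l})=\E\Big[D_j(Z)\exp\big(\langle\zeta,I(\mu^l_j)\rangle-\tfrac12|\zeta|^2\|\mu^l_j\|_w^2\big)\Big].
\]
Moreover, $\|\mu^l_j\|_w\lesssim s^{-3/4}$ and
$\|\mu^l_j-\mu^0_j\|_w\lesssim(lh/s)^{1/2}s^{-3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Construct $\tilde\omega$ independently of $Z$ as follows. Put
$\tilde\omega^{<m}=\omega$. Given the past, draw $\tilde\omega_m$ from
$\cN(\gamma-(0,w(m,\cdot)\Id))$, and for $j>m$ draw $\tilde\omega_j$ from
$\cN(c_j(\tilde\omega)-(0,w(j,\cdot)\Id))$. The covariances are positive since
$w\le1/(2L)$. In the joint filtration, $\tilde\omega+Z$ has the profile $\gamma$
at step $m$ and the profile $c_j(\tilde\omega)$ at the steps $j>m$. Define
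\[
D_j(g)=V_j\big((\tilde\omega+g)^{<j},c_j(\tilde\omega+g)\big)
-V_j\big((\tilde\omega+g)^{<j},c_j(\tilde\omega)\big).
\]
Since $V_m(\omega+f,\gamma)=\E U_{m+1}((\tilde\omega+Z+f)^{<m+1})$,
Lemma~\ref{lem:ito}(ii) gives~(i).

By Lemma~\ref{lem:ito}(i) and~\eqref{eq:holder} we have
$|D_j(g)|\lesssim\Lambda_j\sum_{\nu,y}v|G^\nu g(j,y)|^\alpha$. For $m\le i<j$ we
have $w(i,y')\le\sqrt s\,\pb_s(y'-x)$. Lemma~\ref{lem:kernel}(i)
and~\eqref{eq:pbar} therefore show that
\[
\E|G^\nu Z(j,y)|^2\lesssim\sum_{i=m}^{j-1}\sum_{y'}v\,\pb_{t_j-t_i}(y-y')^2\sqrt s\,\pb_s(y'-x)
\lesssim\sum_{i=m}^{j-1}\frac{h\sqrt s\,\pb_s(y-x)}{\sqrt{t_j-t_i}}\lesssim s\,\pb_s(y-x).
\]
Also $G^\nu\one_{z^l}(j,y)\lesssim\pb_{s+4lh}(y-x)$. Summing over $y$ by means
of~\eqref{eq:pbar} gives~(ii).

By~\eqref{eq:forward} and Lemma~\ref{lem:control}(i) we have
$D_j(Z+\zeta\one_{z^l})=D_j(Z+\zeta\mu^l_j)$. The formula in (iii) is thus the
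Cameron--Martin formula for $Z$, applied conditionally on $\tilde\omega$. On the
support of the controls we have $w(i,y)\gtrsim\sqrt s\,\pb_s(y-x)$ by
Lemma~\ref{lem:control}(ii). Hence Lemma~\ref{lem:control}(iii) gives
$\|\mu^l_j\|_w^2\lesssim\sum_{m\le i<j}\sum_yv\,s^{-5/2}\pb_s(y-x)\lesssim s^{-3/2}$.
The difference is estimated in the same way.
\end{proof}

\subsection{Regularity of the Kolmogorov functions}

\begin{proposition}[Bounds for the first two derivatives]\label{prop:bound}
Assume the setting of Subsection~\ref{sec:setting2} and let
$[\psi]=[\psi]_1+[\psi]_2$. Then for all $0\le m<K$
\begin{enumerate}[(i)]
\item $\Lambda_m\lesssim[\psi]\,\tau_m^{-1/2}$, and
\item $|\Gamma^{(1)}_m(x;\omega,\gamma)|\lesssim[\psi]_1\tau_m^{-1/4}+[\psi]\,\tau_m^{1/4}$
for all $x,\omega,\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Take $f=\zeta\one_{(m,x)}$ in Lemma~\ref{lem:split}(i) and differentiate at
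$\zeta=0$. Since $\|G^\nu(K,\cdot;m,x)\|_{L^2}\lesssim\tau_m^{-1/4}$, the term
with $\Phi$ contributes $\lesssim[\psi]_1\tau_m^{-1/4}$ to $\Gamma_m^{(1)}$ and
$\lesssim[\psi]_2\tau_m^{-1/2}$ to $\Gamma_m^{(2)}$. By
Lemma~\ref{lem:split}(iii) the $j$-th term contributes
\begin{equation}\label{eq:jterm}
\Big(\E\big[D_j(Z)I(\mu^0_j)\big],\;
\tfrac12\E\big[D_j(Z)\big(I(\mu^0_j)\otimes I(\mu^0_j)-\|\mu^0_j\|_w^2\Id\big)\big]\Big).
\end{equation}
With $s=t_j-t_m$, Lemma~\ref{lem:split}(ii),(iii) bounds these two entries by
multiples of $\Lambda_jhs^{\alpha/4-1/4}$ and $\Lambda_jhs^{\alpha/4-1}$.
Therefore
\[
\Lambda_m\lesssim[\psi]\,\tau_m^{-1/2}+\sum_{m<j<K}h\,(t_j-t_m)^{\alpha/4-1}\Lambda_j .
\]
For $\lambda>0$ let $M_\lambda=\max_me^{-\lambda\tau_m}\tau_m^{1/2}\Lambda_m<\infty$.
From $e^{-\lambda s}\le(\lambda s)^{-\alpha/8}$ and
$\sum_jh(t_j-t_m)^{\alpha/8-1}\tau_j^{-1/2}\lesssim\tau_m^{\alpha/8-1/2}$ we get
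$M_\lambda\lesssim[\psi]+\lambda^{-\alpha/8}M_\lambda$. A large constant
$\lambda$ yields~(i). Inserting (i) into the bound for the first entry
of~\eqref{eq:jterm} yields~(ii).
\end{proof}

For a real function $F$ on $\R^d$, a unit vector $e$, and $\rho>0$ we define,
with $\zeta=\rho^{3/4}e$,
\[
\cD_\rho F=\Big(\frac{F(\zeta)-F(-\zeta)}{2\rho^{3/4}},\;
\frac{F(\zeta)+F(-\zeta)-2F(0)}{2\rho^{3/2}}\Big).
\]
We also write $\Gamma[e]=(\langle\Gamma^{(1)},e\rangle,\Gamma^{(2)}:e\otimes e)$.
For $\rho\le T_*$ we have
\begin{equation}\label{eq:Dsup}
|\cD_\rho F|\lesssim\rho^{-3/2}\sup_{|\zeta|\le\rho^{3/4}}|F(\zeta)| .
\end{equation}

\begin{lemma}[Approximation by difference quotients]\label{lem:taylor}
Assume the setting of Subsection~\ref{sec:setting2} with $\psi\in C^3$ and
$[\psi]_1,[\psi]_2,[\psi]_3\le L$. Let $(m,x)\in\cZ$, $\omega\in\Omega_m$,
$\tau=\tau_m$, $\rho\in[h,\tau]$, $0\le4l\le\min\{m,\rho/h\}$, let $\gamma$ be a
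profile, and let $F(\zeta)=V_m(\omega+\zeta\one_{(m-4l,x)},\gamma)$. Then for all
unit vectors $e$
\[
\big|\cD_\rho F-\Gamma_m(x;\omega,\gamma)[e]\big|\lesssim\tau^{-1/2}(\rho/\tau)^{\alpha/4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
We expand $F$ by Lemma~\ref{lem:split}(i), expand $\Gamma_m$ as in the previous
proof, and compare term by term. Write $s=t_j-t_m$ and recall that
$\Lambda_j\lesssim(\tau-s)^{-1/2}$.

Consider first the indices $j$ with $s\le64\rho$. By Lemma~\ref{lem:split}(ii)
and~\eqref{eq:Dsup}, such a term contributes
$\lesssim\Lambda_jh\rho^{\alpha/4-1}$ to $\cD_\rho F$. It contributes
$\lesssim\Lambda_jhs^{\alpha/4-1}$ to $\Gamma_m$. Both expressions sum to
$\lesssim\tau^{-1/2}\rho^{\alpha/4}$. (If $64\rho>\tau/2$, sum over all $j$ and
use $\rho\asymp\tau$.)

Next let $s>64\rho$, so that Lemma~\ref{lem:split}(iii) applies. For
$|\zeta|\le\rho^{3/4}$ we have $|\zeta|\,\|\mu^l_j\|_w\lesssim(\rho/s)^{3/4}$.
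The exponential in that lemma thus differs from
\[
1+\langle\zeta,I(\mu_j^l)\rangle+\tfrac12\big(\langle\zeta,I(\mu_j^l)\rangle^2-|\zeta|^2\|\mu_j^l\|_w^2\big)
\]
by $\lesssim(\rho/s)^{9/4}$ in $L^2$. Replacing $\mu^l_j$ by $\mu^0_j$ changes
the linear and the quadratic part in $L^2$ by
$\lesssim|\zeta|s^{-3/4}(\rho/s)^{1/2}$ and
$\lesssim|\zeta|^2s^{-3/2}(\rho/s)^{1/2}$, respectively. The contribution of the
$j$-th term to $\cD_\rho F$ hence differs from~\eqref{eq:jterm}, evaluated at
$e$, by
\[
\lesssim\|D_j(Z)\|_2\,s^{-3/2}(\rho/s)^{1/2}\lesssim h\,\rho^{1/2}s^{\alpha/4-3/2}(\tau-s)^{-1/2}.
\]
The sum over $s>64\rho$ is
$\lesssim\tau^{-1/2}\rho^{\alpha/4}+\rho^{1/2}\tau^{\alpha/4-1}\lesssim\tau^{-1/2}\rho^{\alpha/4}$.

It remains to consider the term with $\Phi$. By Lemma~\ref{lem:kernel}(i)
and~\eqref{eq:pdiff}, the functions $k^l=G^\nu(K,\cdot;m-4l,x)$ satisfy
\[
\|k^l\|_{L^2}\lesssim\tau^{-1/4},\qquad\|k^l\|_{L^\infty}\lesssim\tau^{-1/2},\qquad
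\|k^l-k^0\|_{L^2}\lesssim\tau^{-1/4}(\rho/\tau)^{1/2}.
\]
Taylor's formula for $\psi$ bounds the error of this term by a multiple of
$\tau^{-1/2}(\rho/\tau)^{1/2}+\rho^{3/4}\tau^{-1}$. Since $\rho\le\tau\le T_*$,
all the errors found are $\lesssim\tau^{-1/2}(\rho/\tau)^{\alpha/4}$.
\end{proof}

\begin{proposition}[Approximate martingale property]\label{prop:mart}
Assume the setting of Subsection~\ref{sec:setting2} with $\psi\in C^3$ and
$[\psi]_1,[\psi]_2,[\psi]_3\le L$, and let $x\in\T_\delta$. Then under $\P^\theta$
\begin{enumerate}[(i)]
\item for all $0\le m<n<K$ with $n-m\in4\N$
\[
|\Gamma_m(x)-\E_m\Gamma_n(x)|\lesssim\tau_n^{-1/2}\big((t_n-t_m)/\tau_n\big)^{\alpha/4},
\]
and
\item $\sum_{n=0}^{K-1}h\,\|\Gamma_n(x)-\E_{n-k}\Gamma_n(x)\|_2\lesssim(kh)^{\alpha/4}$
for all $k\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
Put $\rho=t_n-t_m$. By Proposition~\ref{prop:bound} we may assume
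$\rho\le\tau_n$ in~(i). Let $z=(m,x)$ and
$F_j(\zeta)=V_j(\omega^{<j}+\zeta\one_z,c_j(\omega))$ for $m\le j\le n$. For
$j>m$ we have $F_{j-1}(\zeta)=\E_{j-1}U_j(\omega^{<j}+\zeta\one_z)$, and
therefore
\[
F_{j-1}(\zeta)-\E_{j-1}F_j(\zeta)=\E_{j-1}\big[V_j(\omega^{<j}+\zeta\one_z,c_j(\omega+\zeta\one_z))
-V_j(\omega^{<j}+\zeta\one_z,c_j(\omega))\big].
\]
For $|\zeta|\le\rho^{3/4}$, Lemma~\ref{lem:ito}(i) bounds the right-hand side by
a multiple of
\[
\Lambda_j\sum_yv\,|\zeta|^\alpha\,\pb_{t_j-t_m}(y-x)^\alpha\lesssim\tau_n^{-1/2}h\,\rho^{1/2+\alpha/4}.
\]
Summing over $j$ and using~\eqref{eq:Dsup} gives
$|\cD_\rho F_m-\E_m\cD_\rho F_n|\lesssim\tau_n^{-1/2}\rho^{\alpha/4}$. Now apply
Lemma~\ref{lem:taylor} to $F_m$ with $l=0$ and to $F_n$ with $4l=n-m$. This
proves (i), since $\Gamma^{(2)}$ is symmetric and $e$ is arbitrary.

For (ii) let $M\le K$ be a power of two, and let $\mathcal S$ be the
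intersection of $\{n\ge0\colon M\le K-n<2M\}$ with a residue class modulo $4$.
By (i) and Proposition~\ref{prop:bound}, Lemma~\ref{lem:besov} applies with
$\beta=\alpha/4$ and $H\asymp(Mh)^{-1/2}$. With the Cauchy--Schwarz inequality
it gives
\[
\sum_{n\in\mathcal S}h\,\|\Gamma_n(x)-\E_{n-k}\Gamma_n(x)\|_2\lesssim(Mh)^{1/2-\alpha/4}(kh)^{\alpha/4}.
\]
Summation over $M$ and the four classes proves~(ii).
\end{proof}

\subsection{Cancellations in the difference of the coefficients}

\begin{lemma}[Moment estimates]\label{lem:moments}
Assume the setting of Subsection~\ref{sec:setting2}. Then under $\P^\theta$
\begin{enumerate}[(i)]
\item $\|Y^\nu_n(x;\omega)-Y^\nu_{n'}(x';\omega)\|_4\lesssim(h+|t_n-t_{n'}|+|x-x'|^2)^{1/4}$, and
\item $\|Y^1_n(x;\omega^{<n-i})-Y^2_n(x;\omega^{<n-i})\|_4\lesssim\delta^{1/2}(1+i)^{-1/4}$
for $0\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
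Burkholder's inequality gives for deterministic $f\colon\cZ\to\R$ that
\[
\Big\|\sum_zf(z)\omega(z)\Big\|_4\lesssim\sum_zv|f(z)|+\Big(\sum_zvf(z)^2\Big)^{1/2}.
\]
For (i) let $n'\le n$ and $\rho=h+t_n-t_{n'}+|x-x'|^2$. On the cells $(m,y)$ with
$t=t_n-t_m\le2\rho$ we estimate the two kernels separately, which gives
$\lesssim\rho+\rho^{1/4}$. On the other cells their difference is
$\lesssim(\rho/t)^{1/2}\pb_t(x-y)$ by Lemma~\ref{lem:kernel}(i)
and~\eqref{eq:pdiff}, which gives $\lesssim\rho^{1/2}+\rho^{1/4}$. The initial
parts are handled by Lemma~\ref{lem:kernel}(iii) and~\eqref{eq:Pu0}.
Similarly, Lemma~\ref{lem:kernel} bounds the norm in (ii) by a multiple of
\[
\delta+\sum_{i<j\le n}hj^{-1/2}+\Big(\sum_{j>i}hj^{-1}t_j^{-1/2}\Big)^{1/2}
\lesssim\delta+\delta^{1/2}(1+i)^{-1/4}.
\]
As $i\lesssim\delta^{-2}$, the second term dominates.
\end{proof}

\begin{proposition}[Decay of conditional expectations]\label{prop:cancel}
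Assume the setting of Subsection~\ref{sec:setting2}, let $\kappa=(1+\alpha)/4$,
$(n,x)\in\cZ$, and $g_n(x)=c(Y^1_n(x;\omega))-c(Y^2_n(x;\omega))$. Then under
$\P^\theta$ we have for all $0\le k\le n$ that
\[
\|\E_{n-k}\,g_n(x)\|_2\lesssim\delta^\alpha+\delta^{\alpha/2}(1+k)^{\alpha/4-\kappa}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Note that $\alpha/2<\kappa<1/2$. For $k<4$ the claim follows from
Lemma~\ref{lem:moments}(ii) with $i=0$, so let $4\le k\le n$. Write
$c_m(\omega)=(b_m,a_m)$, and for $0\le i\le n$ put
\[
y^\nu_i=Y^\nu_n(x;\omega^{<n-i}),\quad G^\nu_i=G^\nu(n,x;n-i,\cdot),\quad
s^\nu_i=\sum_{j=1}^i\sum_yv\,G^\nu_j(y)^2,\quad Q_i=a_{n-i}(x).
\]
For a symmetric matrix $Q$ with $L^{-1}\Id\le Q\le L\,\Id$ define, in the
notation of Lemma~\ref{lem:moll},
\[
\Psi_i(Q)=c_{s^1_iQ}(y^1_i)-c_{s^2_iQ}(y^2_i).
\]
Then $\Psi_0(Q)=g_n(x)$. For $i\ge4$, Lemma~\ref{lem:kernel} gives
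$s^\nu_i\asymp t_i^{1/2}$ and
$|s^1_i-s^2_i|\lesssim h^{1/2}\sum_{j\le i}j^{-1}\lesssim t_i^{1/2}i^{-\kappa}$.
Put $\vartheta_i=t_i^{-1/4}|y^1_i-y^2_i|+i^{-\kappa}$. Then
$\|\vartheta_i\|_4\lesssim i^{-\kappa}$ by Lemma~\ref{lem:moments}(ii). We apply
Lemma~\ref{lem:moll} with $s=t_i^{1/2}$ to $\Psi_i$ and to its derivative in
$Q$, which is
$\frac12\big(s_i^1\nabla^2c_{s^1_iQ}(y^1_i)-s_i^2\nabla^2c_{s^2_iQ}(y^2_i)\big)$.
For $i\ge4$ this yields
\begin{equation}\label{eq:Psi}
|\Psi_i(Q)|\lesssim t_i^{\alpha/4}\vartheta_i,\qquad
|\Psi_i(Q)-\Psi_i(Q')|\lesssim t_i^{\alpha/4}\vartheta_i\,|Q-Q'| .
\end{equation}

We next perform one time step. Let $1\le i\le i'\le\min\{4i,n\}$ and $Q=Q_{i'}$,
which is $\F_{n-i}$-measurable. Given $\F_{n-i}$, the increment
$y^\nu_{i-1}-y^\nu_i$ is Gaussian. Hence
$\E_{n-i}\Psi_{i-1}(Q)-\Psi_i(Q)=e^1_i-e^2_i$, where
\begin{gather*}
e^\nu_i=c_{s^\nu_iQ+\Xi^\nu}(y^\nu_i+\beta^\nu)-c_{s^\nu_iQ}(y^\nu_i),\\
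\beta^\nu=\sum_yv\,G^\nu_i(y)\,b_{n-i}(y),\qquad
\Xi^\nu=\sum_yv\,G^\nu_i(y)^2\big(a_{n-i}(y)-Q\big).
\end{gather*}
If $G^\nu_i$ vanishes, then $e^\nu_i=0$. Otherwise Lemma~\ref{lem:kernel}(ii)
shows that the matrices $s^\nu_iQ+\lambda\Xi^\nu$, $\lambda\in[0,1]$, have
eigenvalues $\asymp t_i^{1/2}$, and
\begin{equation}\label{eq:enu}
e^\nu_i=\int_0^1\big(\langle\beta^\nu,\nabla\rangle+\tfrac12\Xi^\nu:\nabla^2\big)
c_{s^\nu_iQ+\lambda\Xi^\nu}(y^\nu_i+\lambda\beta^\nu)\,d\lambda .
\end{equation}
Let $\varrho=\sum_y\delta\,\pb_{t_i}(y-x)|a_{n-i}(y)-Q|$. Then
$\varrho\lesssim1$, and $\|\varrho\|_4\lesssim t_i^{\alpha/4}$ by
Lemma~\ref{lem:moments}(i). Lemma~\ref{lem:kernel}(i) gives
\[
|\beta^\nu|\lesssim h,\quad|\beta^1-\beta^2|\lesssim hi^{-1/2},\quad
|\Xi^\nu|\lesssim ht_i^{-1/2}\varrho,\quad|\Xi^1-\Xi^2|\lesssim hi^{-1/2}t_i^{-1/2}\varrho .
\]
We insert these bounds and Lemma~\ref{lem:moll} into~\eqref{eq:enu}. For all $i$
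this gives $|e^\nu_i|\lesssim i^{-1}t_i^{\alpha/4}(t_i^{3/4}+\varrho)$. For
$i\ge4$ the difference gains a factor $\vartheta_i$, that is,
$|e^1_i-e^2_i|\lesssim i^{-1}t_i^{\alpha/4}(t_i^{3/4}+\varrho)\vartheta_i$.
Consequently, for all $i\ge1$
\begin{equation}\label{eq:onestep}
\|\E_{n-i}\Psi_{i-1}(Q_{i'})-\Psi_i(Q_{i'})\|_2\lesssim i^{-1-\kappa}t_i^{\alpha/2}
\lesssim\delta^\alpha i^{\alpha/2-\kappa-1}.
\end{equation}

Summing~\eqref{eq:onestep} over $1\le i\le4$ with $i'=4$ gives
$\|\E_{n-4}g_n(x)-\Psi_4(Q_4)\|_2\lesssim\delta^\alpha$. Now let
$4\le j<j'\le\min\{2j,n\}$. We first replace $Q_j$ by $Q_{j'}$
using~\eqref{eq:Psi} and $\|Q_j-Q_{j'}\|_4\lesssim t_j^{\alpha/4}$, and then
sum~\eqref{eq:onestep} over $j<i\le j'$. This shows
\[
\|\E_{n-j'}\Psi_j(Q_j)-\Psi_{j'}(Q_{j'})\|_2\lesssim\delta^\alpha j^{\alpha/2-\kappa}.
\]
Along the chain $4,8,16,\dots,k$ these errors sum to $\lesssim\delta^\alpha$,
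because $\kappa>\alpha/2$. Finally,
$\|\Psi_k(Q_k)\|_2\lesssim\delta^{\alpha/2}k^{\alpha/4-\kappa}$
by~\eqref{eq:Psi}.
\end{proof}

\section{Weak convergence rates}

\subsection{Comparison of two consecutive grids}\label{sec:twogrids}

\begin{proposition}\label{prop:two}
Assume the setting of Subsection~\ref{sec:setting} with $N\in2\N$ and $K\in4\N$,
and let $\varphi$ be a test function. Then
\[
\big|\E\varphi(X^N_K)-\E\varphi(X^{N/2}_{K/4})\big|\lesssim\delta^\alpha .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\E^\theta$ be the expectation under $\P^\theta$. The difference in question
equals
\begin{equation}\label{eq:twoparts}
\big(\E^1\varphi(Y^1_K)-\E^0\varphi(Y^1_K)\big)+\E^0\big[\varphi(Y^1_K)-\varphi(Y^2_K)\big].
\end{equation}

For the first part take $\Phi=\varphi(Y^1_K)$. We have
$c^{\theta'}_n-c^\theta_n=(\theta'-\theta)g_n$. Applying Lemma~\ref{lem:ito} with
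the Kolmogorov functions of $\theta$ to the process with law $\P^{\theta'}$ gives
\[
\frac{\E^{\theta'}\Phi-\E^\theta\Phi}{\theta'-\theta}=\sum_{n,x}v\int_0^1
\E^{\theta'}\big\langle\Gamma_n\big(x;\omega^{<n},c_n^{\theta+s(\theta'-\theta)}(\omega)\big),g_n(x)\big\rangle\,ds .
\]
The integrand is bounded and continuous in the profile. Moreover,
$\P^{\theta'}\to\P^\theta$ in total variation as $\theta'\to\theta$, since the
densities converge pointwise. Hence
\begin{equation}\label{eq:deriv}
\frac{d}{d\theta}\E^\theta\Phi=\sum_x\delta\sum_{n=0}^{K-1}h\,\E^\theta\langle\Gamma_n(x),g_n(x)\rangle .
\end{equation}
Fix $x$ and $\theta$ and drop them from the notation. With $k$ running through
the powers of two, we have
\[
\E\langle\Gamma_n,g_n\rangle=\E\langle\Gamma_n-\E_{n-1}\Gamma_n,g_n\rangle
+\sum_{k<n}\E\langle\E_{n-k}\Gamma_n-\E_{n-2k}\Gamma_n,\E_{n-k}g_n\rangle
+\langle\E\Gamma_n,\E g_n\rangle .
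\]
Note that $\|\E_{n-k}\Gamma_n-\E_{n-2k}\Gamma_n\|_2\le\|\Gamma_n-\E_{n-2k}\Gamma_n\|_2$.
Propositions~\ref{prop:bound}, \ref{prop:mart}(ii), and~\ref{prop:cancel}
therefore bound the inner sum in~\eqref{eq:deriv} by a multiple of
\[
h^{\alpha/4}\delta^{\alpha/2}+\sum_{k<K}(kh)^{\alpha/4}\big(\delta^\alpha+\delta^{\alpha/2}k^{\alpha/4-\kappa}\big)
+\sum_{n<K}h\,\tau_n^{-1/2}\big(\delta^\alpha+\delta^{\alpha/2}(h/t_{n+1})^{\alpha/4}\big).
\]
In the last sum we used $\kappa>\alpha/2$. The same inequality and
$h^{\alpha/4}\asymp\delta^{\alpha/2}$ show that the whole expression is
$\lesssim\delta^\alpha$. This settles the first part of~\eqref{eq:twoparts}.

For the second part let $\theta=0$. For $z=(n,x)$ put
$k_z=(G^1-G^2)(K,\cdot;z)$. Lemma~\ref{lem:kernel} gives
$\|k_z\|_{L^2}\lesssim\delta\tau_n^{-3/4}$ and
$\|k_z\|_{L^\infty}\lesssim\delta\tau_n^{-1}$, and it shows that
$Y^1_K-Y^2_K-\sum_zk_z\omega(z)$ is uniformly $\lesssim\delta$. Up to an error
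$\lesssim\delta$, the second part is thus
\[
\int_0^1\sum_{z\in\cZ}\sum_{i=1}^d\E^0\big[\Phi_{\lambda,z,i}\,\omega^i(z)\big]\,d\lambda,\qquad
\Phi_{\lambda,z,i}=\varphi'\big(\lambda Y^1_K+(1-\lambda)Y^2_K\big)(k_ze_i),
\]
where $e_1,\dots,e_d$ is the standard basis of $\R^d$. The functional
$\Phi_{\lambda,z,i}$ is of the form considered in
Subsection~\ref{sec:setting2}, with
$\sup|\psi|+[\psi]_1\lesssim\delta\tau_n^{-3/4}$ and
$[\psi]_2\lesssim\delta\tau_n^{-1}$. Let $U$ and $\Gamma$ belong to this
functional, and write $c_n(\omega)=(b_n,a_n)$. Gaussian integration by parts in
$\omega_n$ gives
\[
\E^0[\Phi_{\lambda,z,i}\,\omega(z)]=\E^0[U_{n+1}(\omega^{<n+1})\,\omega(z)]
=v\,\E^0\big[U_n(\omega^{<n})\,b_n(x)+a_n(x)\Gamma^{(1)}_n(x)\big].
\]
By Proposition~\ref{prop:bound}(ii) this is $\lesssim v\delta\tau_n^{-1}$ in
norm. The sum over $z$ is $\lesssim\delta\log(1+K)\lesssim\delta^\alpha$.
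\end{proof}

\subsection{Upper bounds}\label{sec:upper}

\begin{theorem}[Weak convergence rate]\label{thm:main}
Assume the setting of Subsection~\ref{sec:setting}. Then there exists
$C<\infty$, depending only on $d,\alpha,L,R,T_*$, such that for every weak
solution $u$ of~\eqref{eq:spde}, every test function $\varphi$, and all
$N,K\in\N$ with $T=Kh\le T_*$
\[
\big|\E\varphi(u(T,\cdot))-\E\varphi(X^N_K)\big|\le CN^{-\alpha}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:two} to the pairs $(2^jN,4^jK)$, $j\in\N$, which
have the same terminal time, and sum the geometric series. It then suffices to
show that the expectation of $\varphi$ under the scheme tends to
$\E\varphi(u(T,\cdot))$ as $j\to\infty$. We use the notation of
Subsection~\ref{sec:setting2} for the $j$-th grid, with $\theta=1$ and
$\Phi=\varphi(Y^1_K)$. On the probability space of $u$ define
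\[
\omega(n,x)=v\,b(u(t_n,x))+\sigma(u(t_n,x))\,W\big((t_n,t_{n+1}]\times[x,x+\delta)\big).
\]
In the filtration of $u$, sampled at the times $t_n$, this process has the
profiles $c(u(t_n,\cdot))$. Let
$\epsilon=\max_{n,x}\|u(t_n,x)-Y^1_n(x;\omega)\|_2$. Lemma~\ref{lem:ito} and
Proposition~\ref{prop:bound} give
\[
|\E\varphi(Y^1_K(\cdot;\omega))-U_0|\lesssim\sum_{n<K}h\,\tau_n^{-1/2}\epsilon^\alpha\lesssim\epsilon^\alpha,
\]
and $U_0$ is the expectation of $\varphi$ under the scheme.

Regard $G^1(n,x;\cdot)$ as a step function on $[0,t_n]\times\T$. By
Lemma~\ref{lem:kernel}(i) and~\eqref{eq:pdiff}, its squared $L^2$-distance from
$(s,y)\mapsto p_{t_n-s}(x-y)$ is
$\lesssim h^{1/2}+\sum_{i\ge1}hi^{-1}t_i^{-1/2}\lesssim\delta$. The fields $b(u)$
and $\sigma(u)$ are bounded and have continuous paths, so they are uniformly
continuous in mean square on $[0,T]\times\T$. The mild equation, It\^o's
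isometry, and Lemma~\ref{lem:kernel}(iii) therefore show that $\epsilon\to0$ as
$j\to\infty$. The field $u$ is also uniformly continuous in mean square. Hence
$\E\|u(T,\cdot)-Y^1_K(\cdot;\omega)\|_{L^2}\to0$, and $[\varphi]_1\le L$
concludes the argument.
\end{proof}

A bounded Lipschitz function is $\alpha$-H\"older continuous for every
$\alpha<1$. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}[Lipschitz coefficients]\label{cor:lip}
Assume the setting of Subsection~\ref{sec:setting}, let $b$ and $\sigma$ be
Lipschitz continuous, let $u$ be the solution of~\eqref{eq:spde}, let $\varphi$
be a test function, and let $\varepsilon>0$. Then there exists $C<\infty$ such
that for all $N,K\in\N$ with $Kh\le T_*$
\[
\big|\E\varphi(u(Kh,\cdot))-\E\varphi(X^N_K)\big|\le Ch^{1/2-\varepsilon}.
\]
\end{corollary}

\subsection{Lower bounds}\label{sec:lower}

The final result shows that the order in Theorem~\ref{thm:main} cannot be
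improved on the class~\eqref{eq:holder}. Its case $\alpha=1$ shows that
Corollary~\ref{cor:lip} is essentially sharp on the Lipschitz class.

\begin{theorem}[Sharpness]\label{thm:lower}
Let $\alpha\in(0,1]$, let $R,r,\iota,T_*$ be as in Subsection~\ref{sec:setting},
and let $d=1$, $L=2$, $b=0$, $u_0=0$, and $\varphi(f)=\cos(\int_\T f\,dx)$. Then
there exists $c_*>0$ such that for every sufficiently large $N$ there is a
smooth $\sigma$ which satisfies~\eqref{eq:holder} and, for all $K$ with
$T=Kh\in[T_*/2,T_*]$,
\[
\E\varphi(u(T,\cdot))-\E\varphi(X^N_K)\ge c_*N^{-\alpha}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M\ge1$ be a constant to be chosen, and let
\[
\lambda=(MN)^{1/2},\qquad\varepsilon=\lambda^{-\alpha},\qquad\sigma(y)^2=1+\varepsilon\cos(\lambda y).
\]
Then~\eqref{eq:holder} holds for large $N$. The positive constants
$c_0,c_1,\dots$ and those hidden in $\lesssim$ do not depend on $M$ or $N$.
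Generate the $\xi_n(x)$ from the increments of $W$ over the cells, and extend
$X$ to a step function in time. Let $\mathsf u$ stand for either $u$ or $X$. For
deterministic $f\in L^2([0,T]\times\T)$ put
\[
\cM(f)=\iint f\sigma(\mathsf u)\,dW,\qquad\mathsf m(f)=\E\cos\cM(f),\qquad
\mathsf q_s(f)=\int_s^T\!\!\int_\T f^2 .
\]
Then $\int\mathsf u(T,x)\,dx=\cM(1)$ and $\lambda\mathsf u(t,x)=\cM(g_{t,x})$.
Here $g_{t,x}(s,y)=\lambda p_{t-s}(x-y)\one_{\{s<t\}}$ if $\mathsf u=u$. If
$\mathsf u=X$ and $(t,x)$ lies in the cell $(n,x')$, then $g_{t,x}$ is the step
function $\lambda G^1(n,x';\cdot)$. (The kernel $G^1$ and its estimates need no
divisibility assumption on $N$ and $K$.) It\^o's formula for
$s\mapsto e^{-\mathsf q_s(f)/2}\cos\cM(f\one_{[0,s]})$ gives
\begin{equation}\label{eq:cos}
\mathsf m(f)=e^{-\mathsf q_0(f)/2}-\frac\varepsilon4\sum_\pm\int_0^T\!\!\int_\T
e^{-\mathsf q_s(f)/2}f(s,y)^2\,\mathsf m\big(g_{s,y}\pm f\one_{[0,s]}\big)\,dy\,ds .
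\end{equation}
Since $\int_0^{s'}\!\int e^{-\mathsf q_s(f)/2}f^2\,dy\,ds\le2e^{-\mathsf q_{s'}(f)/2}$
for all $s'\le T$, it follows that
\begin{equation}\label{eq:cos2}
|\mathsf m(f)-e^{-\mathsf q_0(f)/2}|\le\varepsilon .
\end{equation}
With $f^\pm_{t,x}=g_{t,x}\pm\one_{[0,t]}$, the case $f=1$ of~\eqref{eq:cos} reads
\begin{equation}\label{eq:cos3}
\E\varphi(\mathsf u(T,\cdot))=e^{-T/2}-\frac\varepsilon4\sum_\pm\int_0^T\!\!\int_\T
e^{-(T-t)/2}\,\mathsf m(f^\pm_{t,x})\,dx\,dt .
\end{equation}
In both cases $\mathsf q_0(f^\pm_{t,x})\ge c_0\lambda^2\sqrt t-T$ for $t\ge h$;
for the scheme this is Lemma~\ref{lem:kernel}(ii). Hence
\begin{equation}\label{eq:cos4}
\int_0^Te^{-\mathsf q_0(f^\pm_{t,x})/2}\,dt\lesssim\lambda^{-4}+h .
\end{equation}

Let $\mathsf u=u$, $t\ge2\lambda^{-4}$, and $f=f^\pm_{t,x}$. Consider the points
$(s,y)$ with $t-s\in[\lambda^{-4},2\lambda^{-4}]$ and $|y-x|\le\lambda^{-2}$.
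They form a set of measure $\asymp\lambda^{-6}$. For large $\lambda$ we have on
this set $f(s,y)\gtrsim\lambda^3$ and, by the standard $L^2$-estimates for
increments of the heat kernel,
\[
\mathsf q_s(f)+\mathsf q_0\big(g_{s,y}-f\one_{[0,s]}\big)\lesssim1+\lambda^2\big((t-s)^{1/2}+|x-y|\big)\lesssim1 .
\]
We insert the lower bound from~\eqref{eq:cos2} into~\eqref{eq:cos} and obtain
$\mathsf m(f)\le e^{-\mathsf q_0(f)/2}-c_1\varepsilon+\varepsilon^2$. For fixed
$M$ we have $\lambda^{-4}+h=o(\varepsilon)$ as $N\to\infty$. So
\eqref{eq:cos3} and~\eqref{eq:cos4} show that
\begin{equation}\label{eq:lowexact}
\E\varphi(u(T,\cdot))\ge e^{-T/2}+(c_2-o(1))\,\varepsilon^2 .
\end{equation}

Now let $\mathsf u=X$, $t\in[t_n,t_{n+1})$ with $n\ge1$, and $f=f^\pm_{t,x}$. Put
$\mathsf q=\mathsf q_{t_{n-1}}(f)$. Lemma~\ref{lem:kernel}(ii) gives
$\mathsf q\ge c_3\lambda^2\delta-2h=c_3M-2h$. In~\eqref{eq:cos} the times
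$s<t_{n-1}$ contribute at most $\varepsilon e^{-\mathsf q/2}$ in absolute value,
and the times $s\ge t_n$ contribute at most $\varepsilon h$. For
$s\in[t_{n-1},t_n)$ the function $g_{s,y}$ vanishes after time $t_{n-1}$.
By~\eqref{eq:cos2} we then have
\[
\big|\mathsf m\big(g_{s,y}\pm f\one_{[0,s]}\big)\big|\le e^{-(\mathsf q-\mathsf q_s(f))/2}+\varepsilon,
\]
so these times contribute at most
$\varepsilon\,\mathsf q\,e^{-\mathsf q/2}+\varepsilon^2$. Altogether
$|\mathsf m(f)|\lesssim e^{-\mathsf q_0(f)/2}+\varepsilon(e^{-c_3M/4}+h+\varepsilon)$.
With~\eqref{eq:cos3} and~\eqref{eq:cos4} this yields
\begin{equation}\label{eq:lowscheme}
|\E\varphi(X^N_K)-e^{-T/2}|\le\big(c_4e^{-c_3M/4}+o(1)\big)\,\varepsilon^2 .
\end{equation}
Choose $M$ so large that $c_4e^{-c_3M/4}\le c_2/2$. Since
$\varepsilon^2=(MN)^{-\alpha}$, the claim follows from~\eqref{eq:lowexact}
and~\eqref{eq:lowscheme}.
\end{proof}

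\end{document}
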